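\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\title{The Balian--Low Theorem for\\ Lorentz Coorbit Spaces}
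\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorentz modulation spaces $M(p,q)$ measure how many large time-frequency
coefficients a function has, regardless of where they are located. We show that
this information alone forces the Balian--Low obstruction. The window of a Gabor
Riesz basis of $L^2(\R^d)$, over an arbitrary set of time-frequency shifts, never
belongs to $M(1,2)$. Over a rational lattice it belongs to no $M(1,q)$ with
$q<\infty$. On the line this is the exact threshold, since the box function lies in
$M(1,\infty)$. Both results come from a regularization theorem, which replaces a
sparse window by a Schwartz window with almost the same frame bounds. It follows
that no window of a lattice basis on the line improves the $n$-term approximation
rate $n^{-1/2}$ of the box function by more than a factor $\log\log n$.
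\end{abstract}

\section{Introduction}

The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG} describes a function by
the size of its voice transform and expands it in a discrete part of the orbit of
one window. Rauhut \cite{Rau} extended the theory to quasi-Banach spaces, with
nonlinear approximation as one of his motives. He introduced the coorbits of the
Lorentz spaces $L(p,q)$ and proved that, for $p<2$, the elements of the coorbit of
$L(p,\infty)$ are approximated by $n$ atoms at the rate $n^{1/2-1/p}$. For the
Heisenberg group one obtains the Lorentz modulation spaces $M(p,q)$. Membership in
these spaces is a matter of sparsity only. The large coefficients may be scattered
over phase space in any manner.

Gabor expansions with good windows are redundant, and the Balian--Low theorem says
that they have to be. In its classical form \cite{Bal,Low,Dau} it states that the
window of a Gabor Riesz basis over $\Z^2$ cannot have finite variance in both time
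and frequency. There are versions for Wiener amalgam spaces \cite{BHW} and for
unequal moments \cite{Gau}. Caragea and Pfander \cite{CP} recently determined all
modulation spaces $M^p_s$, $p\geq1$, with radial power weights that contain a frame
window for a given rational lattice. For irregular sets the obstruction holds for
windows in Feichtinger's algebra $M^1=M(1,1)$ \cite{AFK,GOR}; see also \cite{GM}
for higher moments and \cite{EV} for smooth vectors of nilpotent groups. Nitzan and
Olsen \cite{NO} proved a sharp lower bound for the energy of the window outside
intervals in time and frequency, and they asked for a version with arbitrary sets of
finite measure. The hypotheses of these theorems involve either absolute
summability or decay away from the origin of phase space.

In this paper we ask how sparse the window of a Gabor basis can be if nothing is
assumed about the position of its coefficients. Let $g$ generate a Gabor Riesz basis
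of $L^2(\R^d)$ over a set $\Lambda\subset\R^{2d}$. We prove that
\[
g\notin M(1,2)\ \text{ for every }\Lambda,\qquad
g\notin\bigcup_{q<\infty}M(1,q)\ \text{ if $\Lambda$ is rational}.
\]
The rational sets include $\Z^{2d}$ and every planar lattice of covolume one. The
indicator function of $[0,1]$ belongs to $M(1,\infty)$, so for lattice bases on the
line this settles the question for all Lorentz spaces. The underlying estimate is a
stable form of the theorem for $M^1$: if $\|h\|_{M^1}\leq K$ and $K\geq2$, then
\[
\|g-h\|_2\geq e^{-CK^2},\qquad\text{and}\qquad
\|g-h\|_2\geq e^{-CK\log K}\ \text{ if $\Lambda$ is rational}.
\]
The same conclusions hold for every frame or Riesz sequence over a set that carries
no such system with a Schwartz window. On the line, $M(1,2)$ contains both $M^1$ and
the classes defined by the moment conditions of \cite{Bal,Low,Gau}. The
corresponding theorems are therefore special cases of one statement about sparsity.

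A standard proof of the Balian--Low theorem, due to Coifman and Semmes (see
\cite{Dau,Gau}), averages the Zak transform over small cubes. Such an average erases
the coefficients far from the origin, and for a sparse window these may be the large
ones. We average instead with respect to a measure adapted to the window. It is
obtained from a variational problem, in the spirit of Eldan's decompositions into
measures of small covariance \cite{El}. The resulting statement is a form of the
quantitative continuity of absolutely convergent Fourier series studied by Green and
Konyagin \cite{GK} and Sanders \cite{San}. To pass from $K^2$ to $K\log K$ we adapt
an argument that Pisier \cite{Pi}, following Bourgain and Lewko \cite{BL}, used for
Sidon systems.

Section 2 fixes the notation and states the two main results that we quote.
Section 3 contains two lemmas on subgaussian vectors, from which the averaging
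measures are built in Section 4. The regularization theorem is proved in Section 5
and the Balian--Low theorems in Section 6. Sections 7 and 8 give the consequences
for $n$-term approximation and for weighted modulation spaces.

\section{Prerequisites}

We refer to \cite{Gr} for the basic facts of time-frequency analysis. For
$z=(x,\omega)$ and $w=(y,\xi)$ in $\R^{2d}$ let
\[
\rho(z)f(s)=e^{-\pi i x\cdot\omega}e^{2\pi i\omega\cdot s}f(s-x),\qquad
[z,w]=\omega\cdot y-x\cdot\xi .
\]
Then
\begin{equation}\label{comm}
\rho(z)\rho(w)=e^{\pi i[z,w]}\rho(z+w)=e^{2\pi i[z,w]}\rho(w)\rho(z).
\end{equation}
The voice transform $V_uf(z)=\langle f,\rho(z)u\rangle$ satisfies
$\|V_uf\|_2=\|u\|_2\|f\|_2$. We write $V=V_\varphi$ for the Gaussian
$\varphi(s)=2^{d/4}e^{-\pi|s|^2}$, for which $|V\varphi(z)|=e^{-\pi|z|^2/2}$.

The Banach space $M^1$ consists of the $f\in L^2(\R^d)$ with
$\|f\|_{M^1}:=\|Vf\|_1<\infty$. The Schwartz class $\cS$ is dense in it, and $\rho$
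acts on it isometrically and strongly continuously. We have $\|\varphi\|_{M^1}=2^d$.
Since $t\mapsto\rho(t)\varphi$ is a smooth map into $\cS$, there is $C_d\geq1$ with
\begin{equation}\label{lip}
\|\rho(t)\varphi-\varphi\|_{M^1}\leq C_d|t|,\qquad |t|\leq1.
\end{equation}
The adjoint $V^\dagger F=\int F(z)\rho(z)\varphi\,dz$ of $V$ satisfies
\begin{equation}\label{adj}
V^\dagger Vf=f,\qquad \|V^\dagger F\|_2\leq\|F\|_2,\qquad
\|V^\dagger F\|_{M^1}\leq2^d\|F\|_1 .
\end{equation}

Let $F^*$ denote the non-increasing rearrangement of $|F|$. For $0<p<\infty$ and
$0<q\leq\infty$ we set
\[
M(p,q)=\{f\in L^2(\R^d):\ t^{1/p}(Vf)^*(t)\in L^q((0,\infty),dt/t)\}.
\]
These spaces increase with $q$. Since $Vf$ is bounded, $M(p,q)\subset M(p',q')$
whenever $p<p'$. The coorbit space of $L(p,q)$ in \cite{Rau} is defined with a local
supremum of $|Vf|$. Its square-integrable elements thus belong to $M(p,q)$, and our
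negative results apply to it. For $g\in L^2(\R^d)$ we will use the quantities
\begin{align*}
S_t(g)&=\sup_{|\Omega|\leq t}\int_\Omega|Vg|=\int_0^t(Vg)^*(s)\,ds,\\
\tau_t(g)&=\inf_{|\Omega|\leq t}\|Vg\|_{L^2(\R^{2d}\setminus\Omega)}
 =\Big(\int_t^\infty(Vg)^*(s)^2\,ds\Big)^{1/2},\\
\Delta_K(g)&=\inf\{\|g-h\|_2:\ \|h\|_{M^1}\leq K\}.
\end{align*}
The first two are attained by the same set $\Omega$. Taking
$h=V^\dagger(1_\Omega Vg)$ in (\ref{adj}) gives
\begin{equation}\label{trunc}
\Delta_K(g)\leq\tau_t(g)\qquad\text{if }K\geq2^dS_t(g).
\end{equation}

For $\Lambda\subset\R^{2d}$ let $\G(g,\Lambda)=(\rho(\lambda)g)_{\lambda\in\Lambda}$.
We call this system a frame, respectively a Riesz sequence, with bounds
$0<a\leq b$ if
\[
a\leq\|(\langle f,\rho(\lambda)g\rangle)_{\lambda\in\Lambda}\|_{\ell^2}\leq b,
\qquad\text{respectively}\qquad
a\leq\Big\|\sum_{\lambda\in\Lambda}c_\lambda\rho(\lambda)g\Big\|_2\leq b,
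\]
for all unit vectors $f\in L^2(\R^d)$, respectively all finitely supported unit
vectors $c\in\ell^2(\Lambda)$. A Riesz basis is a system with both properties. In
either case $\Lambda$ is relatively separated, that is, the number of its points in
a unit ball is uniformly bounded \cite[Lemma 2.2]{GOR}. We denote the lower and upper
Beurling densities by $D^-$ and $D^+$.

\begin{Theorem}[\cite{AFK}, {\cite[Corollary 1.2]{GOR}}]\label{thm_GOR}
Let $u\in M^1$. If $\G(u,\Lambda)$ is a frame, then $D^-(\Lambda)>1$. If it is a
Riesz sequence, then $D^+(\Lambda)<1$.
\end{Theorem}

\begin{definition}
A set $\Lambda\subset\R^{2d}$ is \emph{rational} if it is a finite union of cosets of
a full-rank lattice $\Gamma$ with $[\gamma,\gamma']\in\Q$ for all
$\gamma,\gamma'\in\Gamma$. For $K\geq2$ and large $t$ we put
\[
\begin{array}{lll}
H_\Lambda(K)=K\log K,&\ \ell_\Lambda(t)=\log t/\log\log t&\ \text{if $\Lambda$ is rational},\\[2pt]
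H_\Lambda(K)=K^2,&\ \ell_\Lambda(t)=(\log t)^{1/2}&\ \text{otherwise}.
\end{array}
\]
\end{definition}

In both cases, as $t\to\infty$,
\begin{equation}\label{gauge}
2\leq K(t)=o(\ell_\Lambda(t))\quad\Longrightarrow\quad H_\Lambda(K(t))=o(\log t).
\end{equation}

We also need Talagrand's comparison theorem \cite{Ta}. A short proof is given
in \cite{vH}.

\begin{Theorem}\label{thm_Tal}
There is an absolute constant $\kappa$ with the following property. Let $X$ be a
centered random vector in $\R^m$ such that
$\PP(|\langle\theta,X\rangle|>s)\leq2e^{-s^2/4}$ for all unit vectors $\theta$ and
all $s>0$. Let $G$ be a standard Gaussian vector in $\R^m$. Then
\[
\E\max_{x\in A}\langle x,X\rangle\leq\kappa\,\E\max_{x\in A}\langle x,G\rangle
\]
for every finite set $A\subset\R^m$.
\end{Theorem}

All Hilbert spaces below are separable. For a probability measure $\mu$ and a
Hilbert-space-valued function $P$ we write
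$\Var_\mu P=\int\|P-\int P\,d\mu\|^2d\mu$.

\section{Subgaussian Vectors}

We call a bounded random vector $X$ in a real Hilbert space $\cH$
\emph{subgaussian} if
\[
\E e^{\langle\theta,X\rangle}\leq e^{\|\theta\|^2/2}\qquad\text{for all }\theta\in\cH .
\]
Expansion at $\theta=0$ shows that $\E X=0$ and
$\E\langle\theta,X\rangle^2\leq\|\theta\|^2$. The image of a subgaussian vector under
a linear contraction is subgaussian. The first lemma makes any bounded vector
subgaussian by a change of measure, at a cost that does not depend on the dimension.

\begin{lemma}\label{lem_tilt}
Let $\nu_0$ be a probability measure and let $\Phi$ be a measurable function with
values in $\cH$ and $\|\Phi\|\leq R$. There is a probability measure
$\nu\leq e^{2R^2}\nu_0$ under which $\Phi-\int\Phi\,d\nu$ is subgaussian.
\end{lemma}

\begin{proof}
Consider
\[
J(x)=\log\int e^{\langle x,\Phi\rangle}d\nu_0-\tfrac12\|x\|^2,\qquad x\in\cH .
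\]
Since $J(x)\leq R\|x\|-\|x\|^2/2$, a maximizing sequence is bounded and has a weakly
convergent subsequence. The first term of $J$ converges along it by dominated
convergence, and the norm is weakly lower semicontinuous. So $J$ has a maximizer $x$.

Let $\nu$ be the probability measure proportional to
$e^{\langle x,\Phi\rangle}\nu_0$. The gradient of $J$ vanishes at $x$, which means
that $x=\int\Phi\,d\nu$. Hence $\|x\|\leq R$ and $\nu\leq e^{2R^2}\nu_0$. Finally,
the inequality $J(x+\theta)\leq J(x)$ reads
$\log\int e^{\langle\theta,\Phi-x\rangle}d\nu\leq\|\theta\|^2/2$.
\end{proof}

If the inner product of two random vectors is bounded by $b$, its second moment is
trivially at most $b^2$. For independent subgaussian vectors the bound becomes
almost linear in $b$. Steps 2 and 3 below follow the method of \cite{Pi}. Step 1
allows the bound $b$ to fail on a small set.

\begin{lemma}\label{lem_inner}
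Let $X,Y$ be independent subgaussian vectors in $\cH$ with $\|X\|,\|Y\|\leq R$, where
$R\geq2$. Suppose that $b>0$ and $\PP(|\langle X,Y\rangle|>b)\leq e^{-4R^2}$. Then
\[
\E\langle X,Y\rangle^2\leq C_0\big(1+b\log(2+R^2/b)\big)
\]
with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Choose an integer $N$ with $16e^{R^2}\leq N\leq17e^{R^2}$, and take
independent copies $X_1,\dots,X_N$ of $X$ and $Y_1,\dots,Y_N$ of $Y$. We claim that
the following hold simultaneously with positive probability:
\begin{itemize}
\item[(i)] $|\langle X_i,Y_j\rangle|\leq b$ for all $i,j$;
\item[(ii)] $N^{-1}\sum_ie^{\langle\theta,X_i\rangle}\leq2e^{\|\theta\|^2/2}$ for all
$\theta\in\cH$, and likewise for the $Y_j$;
\item[(iii)] $N^{-2}\sum_{i,j}\langle X_i,Y_j\rangle^2\geq\E\langle X,Y\rangle^2-2$.
\end{itemize}
Property (i) fails with probability at most $N^2e^{-4R^2}\leq289e^{-8}<1/8$.

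For (ii) consider the vectors $\mathcal E(x)=(x^{\otimes k}/\sqrt{k!})_{k\geq0}$ in
$\bigoplus_k\cH^{\otimes k}$. They satisfy
$\langle\mathcal E(x),\mathcal E(y)\rangle=e^{\langle x,y\rangle}$. The vector
$U=N^{-1}\sum_i\mathcal E(X_i)-\E\,\mathcal E(X)$ has
$\E\|U\|^2\leq e^{R^2}/N\leq1/16$. If $\|U\|\leq1$, then for every $\theta$
\[
\frac1N\sum_ie^{\langle\theta,X_i\rangle}
=\E e^{\langle\theta,X\rangle}+\langle\mathcal E(\theta),U\rangle
\leq2e^{\|\theta\|^2/2}.
\]
The same applies to $Y$, so (ii) fails with probability at most $1/8$.

The terms in (iii) lie in $[0,R^4]$, and two of them are independent unless they
have the same $i$ or the same $j$. Their average therefore has variance at most
$2R^8/N\leq R^8e^{-R^2}/8<1$, and (iii) fails with probability at most $1/4$. This
proves the claim.

\emph{Step 2.} Fix a sample satisfying (i)--(iii) and identify its linear span with
$\R^m$. Let $X'=\pm X_i$ and $Y'=\pm Y_j$, where the signs and the indices are
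independent and uniformly distributed. Denote the sets of their values by $A,A'$ and
their covariance matrices by $\Sigma,\Sigma'$. By (iii),
\begin{equation}\label{trace}
\E\langle X,Y\rangle^2\leq2+\tr(\Sigma\Sigma').
\end{equation}
By (ii), $\PP(|\langle\theta,X'\rangle|>s)\leq\min\{1,4e^{-s^2/2}\}\leq2e^{-s^2/4}$
for unit vectors $\theta$. So Theorem \ref{thm_Tal} applies to $X'$.

Let $\mathcal M$ be the set of matrices $\E[u(G)G^T]$, where $u$ runs through the
measurable maps from $\R^m$ to $\conv A$. These maps form a weakly compact convex
subset of the Gaussian $L^2$ space, so $\mathcal M$ is compact and convex. For every
$m\times m$ matrix $B$, Theorem \ref{thm_Tal} applied to the set $B^TA$ gives
\begin{align*}
\max_{M\in\mathcal M}\tr(B^TM)&=\E\max_{x\in A}\langle x,BG\rangle
\geq\kappa^{-1}\E\max_{x\in A}\langle x,BX'\rangle\\
&\geq\kappa^{-1}\E\langle X',BX'\rangle=\kappa^{-1}\tr(B^T\Sigma).
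\end{align*}
By the separation theorem there is a map $u:\R^m\to\conv A$ with
$\E[u(G)G^T]=\Sigma/\kappa$. In the same way we find $u':\R^m\to\conv A'$ with
$\E[u'(G)G^T]=\Sigma'/\kappa$.

\emph{Step 3.} Let $u_k,u_k'$ be the components of degree $k$ in the Hermite
expansions of $u,u'$. Thus $u_1(x)=\Sigma x/\kappa$ and $u_1'(x)=\Sigma'x/\kappa$.
If $G'$ is an independent copy of $G$ and $|r|\leq1$, Mehler's formula gives
\[
\psi(r):=\E\big\langle u(G),u'(rG+\sqrt{1-r^2}\,G')\big\rangle
=\sum_{k\geq0}\psi_kr^k,\qquad\psi_k=\E\langle u_k(G),u_k'(G)\rangle .
\]
We have $|\psi|\leq b$ by (i), and $\sum_k|\psi_k|\leq R^2$ by the Cauchy--Schwarz
inequality. Put $n=\lceil\log_2(2+R^2/b)\rceil$. The polynomial
$\sum_{k\leq n}\psi_kr^k$ is bounded on $[-\frac12,\frac12]$ by
$b+2^{-n}R^2\leq2b$. Bernstein's inequality for its derivative at the midpoint of
this interval yields
\[
\kappa^{-2}\tr(\Sigma\Sigma')=\psi_1\leq4nb .
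\]
Together with (\ref{trace}) this proves the lemma.
\end{proof}

\section{Averaging Measures}

Let $\sigma$ be a finite positive Borel measure on $\R^{2d}$ and put
$\chi_t(z)=e^{2\pi i[t,z]}$. For a measurable function $v$ on $\R^{2d}$ with values
in the closed unit ball of a complex Hilbert space we define
\[
P_v(t)=\int\chi_t(z)\,v(z)\,d\sigma(z),\qquad t\in\R^{2d}.
\]
We look for one probability measure, with a density that is not too large, under
which all these functions are nearly constant. The bounds may depend on the mass of
$\sigma$, but not on where this mass is located.

\begin{Theorem}\label{thm_avg}
For $0<\eta<1$ there is a constant $C=C(d,\eta)$ with the following property. Let
$K\geq2$ and $\sigma(\R^{2d})\leq K$. Let $\mu_0$ be the normalized Lebesgue measure
on a ball $B\subset\R^{2d}$ centered at $0$.
\begin{itemize}
\item[(a)] There is a probability measure $\mu\leq e^{CK^2}\mu_0$ such that
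$\Var_\mu P_v\leq\eta^2$ for all $v$.
\item[(b)] There is a probability measure $\mu\leq e^{CK\log K}\mu_0$ such that
$\Var_\mu P_v\leq\eta^2$ for all scalar-valued $v$ that satisfy
\begin{equation}\label{almost}
\int(|P_v|-1)_+^2\,d\mu_0\leq e^{-CK\log K}.
\end{equation}
\end{itemize}
\end{Theorem}

\begin{proof}
Regard $\cH=L^2(\sigma)$ as a real Hilbert space with the inner product
$\re\int f_1\overline{f_2}\,d\sigma$. Given $\beta\geq1$ and a probability measure
$\nu_0$ on $\R^{2d}$, apply Lemma \ref{lem_tilt} to $\Phi(t)=\sqrt\beta\,\chi_t$. We
obtain $\nu\leq e^{2\beta K}\nu_0$ under which
\[
X(t)=\sqrt\beta\Big(\chi_t-\int\chi_s\,d\nu(s)\Big)
\]
is subgaussian. Moreover, $\|X\|\leq R:=2\sqrt{\beta K}$.

(a) Take $\nu_0=\mu_0$ and $\mu=\nu$. For scalar $v$ we have
$P_v(t)-\int P_v\,d\nu=\beta^{-1/2}\int X(t)v\,d\sigma$. The real and imaginary parts
of the last integral are inner products of $X(t)$ with vectors of norm
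$\|v\|_{L^2(\sigma)}$. Hence $\Var_\nu P_v\leq2\beta^{-1}\int|v|^2d\sigma$. For
general $v$ we sum this inequality over the coordinates in an orthonormal basis and
get $\Var_\nu P_v\leq2K/\beta$. The choice $\beta=2K/\eta^2$ proves (a).

(b) Choose first an integer $k\geq3$ and then $0<\epsilon<1$ such that
\begin{equation}\label{choice}
16/k+32k(4\epsilon^2)^{1/k}+\epsilon^2\leq\eta^2/2 .
\end{equation}
Let $\beta=C_1\log K$ with $C_1=\max\{2,\,18C_0k^2/\epsilon^2\}$, and let $\nu_0$ be
the normalized Lebesgue measure on $k^{-1}B$. We take for $\mu$ the $k$-fold
convolution power of $\nu$. Every translate of $\nu$ by a point of $(1-1/k)B$ is
dominated by $k^{2d}e^{2\beta K}\mu_0$. Since $\mu$ is an average of such translates,
it has the required bound.

Let $v$ satisfy (\ref{almost}). As $-iv$ does so too, it suffices to show that
$P=\re P_v$ has variance at most $\eta^2/2$. Put $r=(|P|-1)_+$. If $C$ is large
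enough, then (\ref{almost}) implies
\begin{equation}\label{rsmall}
\int r(x+s)^2\,d\nu(s)\leq\epsilon^2e^{-4R^2}\qquad\text{for all }x\in(1-1/k)B .
\end{equation}
Let $s_1,\dots,s_k$ be independent with distribution $\nu$, and put
$s=s_1+\dots+s_k$ and $F=P(s)$. We write $\E_i$ for integration in $s_i$. Then
$|F|\leq1+r(s)$. By (\ref{rsmall}), every average of $F$ over one or more of the
variables is bounded by $2$ in modulus.

We first show that $F$ is close to a sum of functions of one variable. Let
$D=(1-\E_1)(1-\E_2)F$. Fix $s_3,\dots,s_k$ and put $x=s_3+\dots+s_k$. Since
$\chi_{s}=\chi_{s_1}\chi_{s_2}\chi_x$, we have
\[
\beta D=\re\int X(s_1)X(s_2)\chi_xv\,d\sigma=\langle X(s_1),Y\rangle,\qquad
Y=\overline{X(s_2)\chi_xv}.
\]
The vector $Y$ is the image of $X(s_2)$ under a real-linear contraction of $\cH$. So
it is subgaussian, bounded by $R$ and independent of $X(s_1)$. Also
$|D|\leq7+r(s)$. By (\ref{rsmall}) the conditional probability of $|D|>8$ is
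therefore at most $e^{-4R^2}$. We apply Lemma \ref{lem_inner} with $b=8\beta$ and
then integrate in $s_3,\dots,s_k$. This gives
\[
\E D^2\leq C_0\beta^{-2}\big(1+8\beta\log(2+K/2)\big)
\leq\frac{18C_0\log K}{\beta}\leq\frac{\epsilon^2}{k^2}.
\]
Now consider the orthogonal decomposition
\[
F=\sum_{I\subset\{1,\dots,k\}}F_I,\qquad
F_I=\prod_{i\in I}(1-\E_i)\prod_{i\notin I}\E_i\,F .
\]
By symmetry it takes the form
\[
F=\E F+\sum_{i=1}^ku(s_i)+W,\qquad W=\sum_{|I|\geq2}F_I,
\]
with a single function $u$ of mean zero and $|u|\leq4$. Since $D$ is the sum of the
$F_I$ with $I\supset\{1,2\}$, symmetry also gives
$\E W^2\leq\binom k2\E D^2\leq\epsilon^2$.

It remains to show that $u$ is small. We have $|\sum_iu(s_i)|\leq3+r(s)+|W|$, so
\[
\PP\Big(\Big|\sum_iu(s_i)\Big|>4\Big)\leq\E\big(r(s)+|W|\big)^2\leq4\epsilon^2 .
\]
The event on the left occurs if $u(s_i)>4/k$ for all $i$. By independence,
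$\nu(u>4/k)\leq(4\epsilon^2)^{1/k}$, and the same holds for $-u$. Consequently
\[
\Var_\mu P=k\int u^2d\nu+\E W^2
\leq k\Big(\frac{16}{k^2}+32(4\epsilon^2)^{1/k}\Big)+\epsilon^2 .
\]
By (\ref{choice}) this is at most $\eta^2/2$.
\end{proof}

\section{Regularization of Windows}

If $g$ generates a frame over $\Lambda$, then so does every $\rho(t)g$, with the same
bounds. We want to pass these bounds to an average of such windows. The following
notion lets us treat frames and Riesz sequences together.

\begin{definition}
Let $L\geq1$ and let $\cK$ be a complex Hilbert space. A linear map $T:M^1\to\cK$ is
an \emph{$L$-test} of dimension $\dim\cK$ if, for all $u\in M^1$,
\begin{equation}\label{test}
\|Tu\|\leq L\|u\|_{M^1}\qquad\text{and}\qquad
\int_{|t|\leq1}\|T\rho(t)u\|^2dt\leq L^2\|u\|_2^2 .
\end{equation}
The map $u\mapsto T\rho(\cdot)u$ then extends to a bounded operator $\widetilde T$
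from $L^2(\R^d)$ to $L^2(\{|t|\leq1\},\cK)$. We say that $g\in L^2(\R^d)$
\emph{passes} $T$ with bounds $a,b$ if $a\leq\|\widetilde Tg(t)\|\leq b$ for almost
every $t$.
\end{definition}

\begin{proposition}\label{prop_reg}
Let $L\geq1$, $b>0$, $0<\eta<1$ and $m\in\N\cup\{\infty\}$. Put $H(K)=K\log K$ if
$m<\infty$ and $H(K)=K^2$ if $m=\infty$. There is $C=C(d,L,b,\eta,m)$ with the
following property. If $g\in L^2(\R^d)$ and $\Delta_K(g)<e^{-CH(K)}$ for some
$K\geq2$, then there is $u\in M^1$ such that
\[
a-\eta\leq\|Tu\|\leq b+\eta
\]
for every $L$-test $T$ of dimension at most $m$ that $g$ passes with bounds $a,b$.
\end{proposition}

\begin{proof}
Choose $h$ with $\|h\|_{M^1}\leq K$ and $\|g-h\|_2\leq e^{-CH(K)}$, and let
$h_t=V^\dagger(\chi_tVh)$. By (\ref{comm}) and (\ref{adj}),
\[
\rho(t)h-h_t=\int Vh(z)\chi_t(z)\,\rho(z)\big(\rho(t)\varphi-\varphi\big)\,dz .
\]
So (\ref{lip}) gives $\|\rho(t)h-h_t\|_{M^1}\leq C_dK|t|$ for $|t|\leq1$. Let $B$ be
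the ball of radius $\eta/(3C_dLK)$ about $0$, with normalized Lebesgue measure
$\mu_0$. Let $T$ be a test as in the statement, and put
$e(t)=\|\widetilde T(g-h)(t)\|$. Then
\begin{equation}\label{err1}
\|\widetilde Tg(t)-Th_t\|\leq e(t)+\eta/3\qquad\text{for almost every }t\in B,
\end{equation}
and
\begin{equation}\label{err2}
\int e^2d\mu_0\leq|B|^{-1}L^2\|g-h\|_2^2\leq C_2K^{2d}\exp(-2CH(K))
\end{equation}
with $C_2=C_2(d,L,\eta)$.

We can write $Th_t=(b+1)P_v(t)$, where
\[
d\sigma(z)=\frac{2^dL}{b+1}|Vh(z)|\,dz,\qquad
v(z)=\frac{Vh(z)}{|Vh(z)|}\cdot\frac{T\rho(z)\varphi}{2^dL},
\]
and $v(z)=0$ if $Vh(z)=0$. Here $\|v\|\leq1$. The measure $\sigma$ has mass at most
$2^dLK$ and does not depend on $T$. Put $\eta'=\eta/(3b+3)$.

If $m=\infty$, let $\mu$ be the measure of Theorem \ref{thm_avg}(a) for $\sigma$, $B$
and $\eta'$. If $m<\infty$, let $\mu$ be the measure of Theorem \ref{thm_avg}(b) for
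$\sigma$, $B$ and $\eta'/\sqrt m$. In the second case (\ref{err1}) shows that
$\|P_v\|\leq1+e$ almost everywhere on $B$. By (\ref{err2}), each coordinate of $P_v$
then satisfies the hypothesis of Theorem \ref{thm_avg}(b), provided that $C$ is large
enough.

In both cases $\mu$ does not depend on $T$, and $\Var_\mu(Th_t)\leq\eta^2/9$.
Moreover, $\mu\leq\exp(C_3H(K))\mu_0$ with $C_3=C_3(d,L,b,\eta,m)$. For large $C$,
(\ref{err2}) thus gives $\int e^2d\mu\leq\eta^2/9$. Let $u=\int h_t\,d\mu(t)$, which
belongs to $M^1$. By (\ref{err1}) and the triangle inequality,
\[
\Big(\int\|\widetilde Tg(t)-Tu\|^2d\mu(t)\Big)^{1/2}\leq\eta .
\]
Since $a\leq\|\widetilde Tg(t)\|\leq b$ holds $\mu$-almost everywhere, the assertion
follows.
\end{proof}

We say that a family of tests \emph{detects frames} over $\Lambda$ if the following
two statements hold for all $0<a\leq b$.
\begin{itemize}
\item If $g\in L^2(\R^d)$ and $\G(g,\Lambda)$ is a frame with bounds $a,b$, then $g$
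passes every test of the family with these bounds.
\item If $u\in M^1$ and $a\leq\|Tu\|\leq b$ for every test $T$ of the family, then
$\G(u,\Lambda)$ is a frame with bounds $a,b$.
\end{itemize}
Families that detect Riesz sequences are defined in the same way.

\begin{lemma}\label{lem_tests}
\begin{itemize}
\item[(a)] If $\Lambda$ is relatively separated, then for some $L$ there are a family
of $L$-tests that detects frames over $\Lambda$ and one that detects Riesz sequences.
\item[(b)] If $\Lambda$ is a finite union of cosets of $n\Z^{2d}$, $n\in\N$, then
these tests can be chosen of bounded dimension.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For unit vectors $f\in L^2(\R^d)$ and finitely supported unit vectors
$c\in\ell^2(\Lambda)$ let
\[
T_fu=(\langle\rho(\lambda)u,f\rangle)_{\lambda\in\Lambda},\qquad
T_cu=\sum_{\lambda\in\Lambda}c_\lambda\rho(\lambda)u .
\]
The number $N=\sup_z\sum_\lambda e^{-\pi|z-\lambda|^2/2}$ is finite. By Schur's test
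the Gram matrix of $\G(\rho(z)\varphi,\Lambda)$ has norm at most $N$. So both maps
satisfy $\|T\rho(z)\varphi\|\leq\sqrt N$, and (\ref{adj}) gives
$\|Tu\|\leq\sqrt N\|u\|_{M^1}$. For every $u\in L^2(\R^d)$ we further have
\[
\int_{|t|\leq1}\|T_f\rho(t)u\|^2dt=\sum_\lambda\int_{|t|\leq1}|V_uf(\lambda+t)|^2dt
\leq e^{\pi/2}N\|u\|_2^2
\]
and, by (\ref{comm}),
\[
\int e^{-\pi|t|^2}\|T_c\rho(t)u\|^2dt
=\sum_{\lambda,\lambda'}c_\lambda\overline{c_{\lambda'}}\,e^{-\pi|\lambda-\lambda'|^2}
\langle\rho(\lambda)u,\rho(\lambda')u\rangle\leq N\|u\|_2^2 .
\]
This proves (\ref{test}). It also shows that $\widetilde Tg(t)$ is given by the
formula for $T\rho(t)g$ for every $g\in L^2(\R^d)$. Up to unimodular factors,
$\G(\rho(t)g,\Lambda)$ is the image of $\G(g,\Lambda)$ under the unitary operator
$\rho(t)$. Hence the $T_f$ detect frames and the $T_c$ detect Riesz sequences.

(b) We use the matrix representation of Zibulski and Zeevi \cite{ZZ}. The Zak
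transform
\[
Zf(x,\omega)=\sum_{k\in\Z^d}f(x-k)e^{2\pi ik\cdot\omega}
\]
is unitary from $L^2(\R^d)$ onto $L^2([0,1)^{2d})$. A translation by an element of
$\Z^{2d}$ multiplies $Zf$ by a unimodular function that does not depend on $f$.
Moreover,
\begin{equation}\label{zak}
Z(\rho(w)f)(z)=\gamma(w,z)Zf(z-w)
\end{equation}
with a continuous unimodular function $\gamma$. For $w\in\Z^{2d}$ the right side
equals $\pm e^{2\pi i[w,z]}Zf(z)$. By (\ref{adj}) and (\ref{zak}), if $u\in M^1$, then
$Zu$ is continuous and $\|Zu\|_\infty\leq\|Z\varphi\|_\infty\|u\|_{M^1}$.

Write $\Lambda$ as the disjoint union of the cosets $\lambda_j+n\Z^{2d}$,
$1\leq j\leq J$. For $u\in L^2(\R^d)$ define the $n^{2d}\times J$ matrix
\[
A_u(z)=n^{-d}\Big(Z(\rho(\lambda_j)u)(z+l/n)\Big)_{l\in\{0,\dots,n-1\}^{2d},\ 1\leq j\leq J}.
\]
The functions $n^de^{2\pi i[w,z]}$, $w\in n\Z^{2d}$, are $n^{-1}\Z^{2d}$-periodic and
form an orthonormal basis of $L^2(Q)$, where $Q=[0,1/n)^{2d}$. Hence the map
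$c\mapsto\sum c_\lambda\rho(\lambda)u$ is unitarily equivalent to multiplication by
$A_u$ from $L^2(Q,\C^J)$ to $L^2(Q,\C^{n^{2d}})$. It follows that $\G(u,\Lambda)$ is a
Riesz sequence with bounds $a,b$ if and only if, for almost every $z\in Q$,
\begin{equation}\label{fiber}
a|\xi|\leq|A_u(z)\xi|\leq b|\xi|\qquad\text{for all }\xi .
\end{equation}
It is a frame with these bounds if and only if the same holds for the transpose
$A_u(z)^T$. A translation of $z$ by an element of $n^{-1}\Z^{2d}$ permutes the rows of
$A_u(z)$ and multiplies them by unimodular numbers. So $Q$ may be replaced by
$\R^{2d}$ in these criteria.

For $z\in\R^{2d}$ and unit vectors $\xi$ consider the maps $Tu=A_u(z)\xi$ on $M^1$.
They satisfy the first inequality in (\ref{test}) with a common constant. By
(\ref{comm}) and (\ref{zak}),
\[
A_{\rho(t)u}(z)=D_1A_u(z-t)D_2,
\]
where $D_1,D_2$ are diagonal unitary matrices that depend continuously on $(z,t)$ and
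do not depend on $u$. Since $Z$ is unitary and $|Zf|$ is periodic, the second
inequality in (\ref{test}) follows, again with a common constant. We also see that
$\widetilde Tg(t)=D_1A_g(z-t)D_2\xi$ for $g\in L^2(\R^d)$. By (\ref{fiber}) these
tests detect Riesz sequences. In the same way the maps $u\mapsto A_u(z)^T\xi$ detect
frames. All dimensions are at most $\max\{J,n^{2d}\}$.
\end{proof}

We can now prove the regularization theorem.

\begin{Theorem}\label{thm_reg}
Let $\Lambda\subset\R^{2d}$ and $0<\eta<a\leq b$. There is a constant
$C=C(\Lambda,b,\eta)$ with the following property. Suppose that $g\in L^2(\R^d)$, that
$\G(g,\Lambda)$ is a frame with bounds $a,b$, and that
\[
\Delta_K(g)<e^{-CH_\Lambda(K)}\qquad\text{for some }K\geq2 .
\]
Then there is $g'\in\cS$ such that $\G(g',\Lambda)$ is a frame with bounds
$a-\eta$, $b+\eta$. The same statement holds for Riesz sequences.
\end{Theorem}

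\begin{proof}
We may assume that $\eta<1$ and that $\Lambda$ is relatively separated. Suppose first
that $\Lambda$ is rational, with period lattice $\Gamma$. The form $[\cdot,\cdot]$ has
a symplectic basis in the rational vector space $\Q\Gamma$. So there is a real
symplectic matrix $S$ with $S\Gamma\subset\Q^{2d}$. Then $S\Gamma$ contains some
$n\Z^{2d}$, and $S\Lambda$ is a finite union of cosets of $n\Z^{2d}$. A metaplectic
operator $U$ with $U\rho(z)U^{-1}=\rho(Sz)$ is unitary and restricts to an
automorphism of $M^1$ and of $\cS$. Replacing $(g,\Lambda)$ by $(Ug,S\Lambda)$
therefore affects only the constant $C$. Thus we may assume that a rational $\Lambda$
has the form required in Lemma \ref{lem_tests}(b).

Take the tests of Lemma \ref{lem_tests}(b) if $\Lambda$ is rational, and those of
Lemma \ref{lem_tests}(a) otherwise. Proposition \ref{prop_reg} yields $u\in M^1$ with
$a-\eta/2\leq\|Tu\|\leq b+\eta/2$ for all of them. Every $g'\in\cS$ with
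$\|g'-u\|_{M^1}\leq\eta/(2L)$ then has the required property.
\end{proof}

\section{Balian--Low Theorems}

Theorem \ref{thm_reg} transfers every obstruction for Schwartz windows to sparse
windows.

\begin{definition}
We call $\G(g,\Lambda)$ \emph{critical} if it is a frame and no Schwartz function
generates a frame over $\Lambda$, or if it is a Riesz sequence and no Schwartz
function generates a Riesz sequence over $\Lambda$.
\end{definition}

By Theorem \ref{thm_GOR}, frames with $D^-(\Lambda)\leq1$ and Riesz sequences with
$D^+(\Lambda)\geq1$ are critical. Every set satisfies one of these two density
conditions, so \emph{every Gabor Riesz basis is critical}. For $d\geq2$ there are also
critical frames of density greater than one, for instance all frames over
$\Z^{2d-1}\times\frac12\Z$ \cite{DLT}. The lattices that carry no Schwartz frame are
classified in \cite{CP}.

\begin{Theorem}\label{thm_stable}
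Let $\G(g,\Lambda)$ be critical, with bounds $a,b$. There is $C=C(\Lambda,a,b)$ such
that
\[
\Delta_K(g)\geq e^{-CH_\Lambda(K)}\qquad\text{for all }K\geq2 .
\]
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm_reg} with $\eta=a/2$.
\end{proof}

The following is our main result.

\begin{Theorem}\label{thm_main}
Let $g\in L^2(\R^d)$ and $\Lambda\subset\R^{2d}$. Suppose that $\G(g,\Lambda)$ is a
Riesz basis of $L^2(\R^d)$ or, more generally, that it is critical. Then
\begin{equation}\label{main}
\limsup_{t\to\infty}\ \frac1{\ell_\Lambda(t)}\,\sup_{|\Omega|\leq t}\int_\Omega|Vg|>0 .
\end{equation}
In particular, $g\notin M(1,2)$. If $\Lambda$ is rational, then $g\notin M(1,q)$ for
all $q<\infty$.
\end{Theorem}

\begin{proof}
Suppose that $S_t(g)=o(\ell_\Lambda(t))$. For large $t$ we then have
$(Vg)^*(t)\leq S_t(g)/t\leq(\log t)/t$, and hence $\tau_t(g)\leq t^{-1/4}$. Put
$K(t)=2+2^dS_t(g)$. By (\ref{trunc}) and Theorem \ref{thm_stable},
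\[
e^{-CH_\Lambda(K(t))}\leq\Delta_{K(t)}(g)\leq t^{-1/4}.
\]
This contradicts (\ref{gauge}) and proves (\ref{main}).

Now let $g\in M(1,q)$ with $1<q<\infty$. For $1\leq t_0<t$, H\"older's inequality
gives
\[
S_t(g)\leq S_{t_0}(g)+(\log t)^{1-1/q}
\Big(\int_{t_0}^\infty\big(s\,(Vg)^*(s)\big)^q\,\frac{ds}s\Big)^{1/q}.
\]
The last factor tends to zero as $t_0\to\infty$, so $S_t(g)=o((\log t)^{1-1/q})$. This
contradicts (\ref{main}) if $q=2$, and for every such $q$ if $\Lambda$ is rational.
The case $q\leq1$ follows by inclusion.
\end{proof}

\begin{corollary}
Let $g\in M(1,2)$ and $\Lambda\subset\R^{2d}$. If $\G(g,\Lambda)$ is a frame, then
$D^-(\Lambda)>1$. If it is a Riesz sequence, then $D^+(\Lambda)<1$.
\end{corollary}

To see how sharp these results are, let $d=1$ and $g_0=1_{[0,1]}$. Then
$\G(g_0,\Z^2)$ is an orthonormal basis. An integration by parts shows that
\begin{equation}\label{box}
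|Vg_0(x,\omega)|\leq\frac{Ce^{-x^2}}{1+|\omega|},\qquad\text{and so}\qquad
(Vg_0)^*(t)\leq\frac{C'}{1+t}.
\end{equation}
Thus $g_0\in M(1,\infty)$, $S_t(g_0)=O(\log t)$ and $\tau_t(g_0)=O(t^{-1/2})$. By
(\ref{trunc}), $\Delta_K(g_0)=O(e^{-cK})$ for some $c>0$. So for $\Lambda=\Z^2$ the
exponent in Theorem \ref{thm_stable} is optimal up to the factor $\log K$, and
(\ref{main}) is optimal up to the factor $\log\log t$. In the Lorentz scale nothing is
lost.

\begin{Theorem}\label{thm_line}
Let $\Lambda\subset\R^2$ be a lattice of covolume one, $0<p<\infty$ and
$0<q\leq\infty$. There is $g\in M(p,q)$ such that $\G(g,\Lambda)$ is a Riesz basis of
$L^2(\R)$ if and only if $p>1$ or $(p,q)=(1,\infty)$. In these cases the basis can be
chosen orthonormal.
\end{Theorem}

\begin{proof}
We have $\Lambda=S\Z^2$ with $\det S=1$, so $\Lambda$ is rational. Necessity follows
from Theorem \ref{thm_main} and the inclusions between the spaces $M(p,q)$.

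For sufficiency let $U$ be a metaplectic operator associated with $S$. Then
$\G(Ug_0,\Lambda)$ is an orthonormal basis, and
$V(Ug_0)(Sz)=V_{U^{-1}\varphi}\,g_0(z)$. Since $U^{-1}\varphi\in\cS$, an integration by
parts bounds the modulus of this function by $C(1+x^2)^{-1}(1+|\omega|)^{-1}$. Hence
$Ug_0\in M(1,\infty)$, and this space is contained in $M(p,q)$ for all $p>1$.
\end{proof}

\begin{remark}
We do not know whether the factor $\log\log t$ can be removed, or whether
$g\in M(1,q)$ with $2<q<\infty$ is possible for a Riesz basis over a set that is not
rational. The restriction to scalar functions in Theorem \ref{thm_avg}(b) is what
confines our proof to rational sets. For $d\geq2$ the indicator function of the unit
cube lies in $M(p,q)$ for all $p>1$, and the case of $M(1,\infty)$ is left open.
\end{remark}

\section{Nonlinear Approximation}

Let
\[
\sigma_n(g)=\inf\Big\{\Big\|g-\sum_{j=1}^nc_j\rho(z_j)\varphi\Big\|_2:\
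c_j\in\C,\ z_j\in\R^{2d}\Big\}
\]
be the error of best approximation by $n$ Gaussian atoms. The centers are free, so a
lower bound for $\sigma_n$ holds for every Gaussian Gabor frame. The first estimate
in (\ref{box}) survives local suprema, and therefore \cite[Theorem 7.1]{Rau} gives
$\sigma_n(g_0)=O(n^{-1/2})$. We show that no critical window does much better.

We need a Bernstein inequality. It goes back to the theory of Hankel forms on the
Fock space \cite{JPR}, and we include the short proof.

\begin{lemma}\label{lem_bern}
If $h=\sum_{j=1}^nc_j\rho(z_j)\varphi$, then $\|h\|_{M^1}\leq2^d\sqrt n\,\|h\|_2$.
\end{lemma}

\begin{proof}
The unitary operator $OF(x,y)=F\big((x+y)/\sqrt2,(x-y)/\sqrt2\big)$ maps
$\rho(\sqrt2z)\varphi\otimes\varphi$ to $\rho(z)\varphi\otimes\rho(z)\varphi$. So the
tensor $O(h\otimes\varphi)$ has rank at most $n$. Let
$\sum_{j\leq n}s_j\,e_j\otimes f_j$ be its Schmidt decomposition, with
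$\sum s_j^2=\|h\|_2^2$. Then $Vh(\sqrt2z)=\sum_js_jVe_j(z)Vf_j(z)$. Integration and the
Cauchy--Schwarz inequality give $2^{-d}\|h\|_{M^1}\leq\sum_js_j\leq\sqrt n\|h\|_2$.
\end{proof}

\begin{Theorem}\label{thm_nterm}
If $\G(g,\Lambda)$ is critical, then
\[
\limsup_{n\to\infty}\ (n\log n)^{1/2}\,\sigma_n(g)>0 .
\]
If in addition $\Lambda$ is rational, then
\[
\limsup_{n\to\infty}\ n^{1/2}(\log\log n)\,\sigma_n(g)>0 .
\]
Both statements also hold with $\tau_n(g)$ in place of $\sigma_n(g)$.
\end{Theorem}

\begin{proof}
For rational $\Lambda$ the second statement implies the first. For $j\geq2$ put
$w_j=1/\log j$ if $\Lambda$ is rational and $w_j=j^{-1/2}$ otherwise. Then
$\sum_{i=2}^jw_i=O(\ell_\Lambda(2^j))$.

If the assertion for $\sigma_n$ fails, there are combinations $h_j$ of $2^j$ atoms
with $\|g-h_j\|_2=o(2^{-j/2}w_j)$. The difference $h_{j+1}-h_j$ involves at most
$3\cdot2^j$ atoms, so Lemma \ref{lem_bern} gives $\|h_{j+1}-h_j\|_{M^1}=o(w_j)$. Hence
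$K_j=2+\|h_j\|_{M^1}=o(\ell_\Lambda(2^j))$, whereas $\Delta_{K_j}(g)\leq2^{-j/2}$ for
large $j$. By (\ref{gauge}) this contradicts Theorem \ref{thm_stable}.

If the assertion for $\tau_n$ fails, then the inequality
$t^{1/2}(Vg)^*(2t)\leq\tau_t(g)$ gives $2^j(Vg)^*(2^j)=o(w_j)$. Summing over dyadic
intervals we obtain $S_t(g)=o(\ell_\Lambda(t))$, which contradicts (\ref{main}).
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] Let $g=\sum_nc_n\rho(z_n)\varphi$ with an arbitrary separated sequence
$(z_n)$. Then $\sigma_n(g)^2\leq C\sum_{k>n}|c_k|^2$. Hence $g$ generates no Gabor
Riesz basis at all if $c_n=o(n^{-1}(\log n)^{-1/2})$, and none over a rational set if
$c_n=o((n\log\log n)^{-1})$.
\item[(b)] The statement for $\tau_n$ is a phase space counterpart of the inequality
asked for in \cite{NO}. For a Riesz basis over $\Z^{2d}$ it says that there are $c>0$
and infinitely many $n$ such that $Vg$ has energy at least
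$c\,n^{-1}(\log\log n)^{-2}$ outside every set of measure $n$. We do not claim such a
bound for all $n$.
\end{itemize}
\end{remark}

\section{Weighted Modulation Spaces}

We finish by translating Theorem \ref{thm_main} into decay conditions. Only the
measure of the sublevel sets of the weight matters. It need not be moderate, radial
or monotone.

\begin{Theorem}\label{thm_weight}
Let $m\geq0$ be a measurable function on $\R^{2d}$ with $|\{m\leq s\}|\leq As$ for
some $A>0$ and all $s>0$. If $\G(g,\Lambda)$ is critical, then
\[
\int_{\R^{2d}}|Vg(z)|^q\,m(z)^{q-1}\,dz=\infty
\]
for $1<q\leq2$. If $\Lambda$ is rational, this holds for all $1<q<\infty$.
\end{Theorem}

\begin{proof}
Put $F=Vg$. The set $\{Am\leq s\}$ has measure at most $s$, so
$\int_s^\infty F^*(t)^qdt\leq\int_{\{Am>s\}}|F|^q$. Therefore
\[
\int_0^\infty t^{q-1}F^*(t)^q\,dt
=(q-1)\int_0^\infty s^{q-2}\int_s^\infty F^*(t)^q\,dt\,ds
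\leq A^{q-1}\int|F|^qm^{q-1}.
\]
The left side is infinite by Theorem \ref{thm_main}.
\end{proof}

Let $d=1$ and $m(z)=1+|z|^2$. Then Theorem \ref{thm_weight} excludes the windows in
$M^q_s$ with $s=2-2/q$, which is the exact boundary for bases over $\Z^2$ \cite{CP}.
Another choice of $m$ yields the classical theorem and Gautam's extension \cite{Gau},
with no assumption on $\Lambda$.

\begin{corollary}
Let $1<p<\infty$ and $1/p+1/p'=1$. If $\G(g,\Lambda)$ is a Riesz basis of $L^2(\R)$ for
some $\Lambda\subset\R^2$, then
\[
\int_\R|x|^p|g(x)|^2dx+\int_\R|\omega|^{p'}|\hat g(\omega)|^2d\omega=\infty .
\]
\end{corollary}

\begin{proof}
The weight $m(x,\omega)=1+|x|^p+|\omega|^{p'}$ satisfies $|\{m\leq s\}|\leq4s$. The
two marginals of $|Vg|^2$ are $|g|^2*\varphi^2$ and $|\hat g|^2*\varphi^2$. If both
moments were finite, then $\int|Vg|^2m$ would be finite, contrary to Theorem
\ref{thm_weight} with $q=2$.
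\end{proof}

\end{document}
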